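\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\vr_\ep}
\newcommand{\tvr}{\tilde\vr_\ep}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vue}{\vu_\ep}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}_\ep}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\intO}[1]{\int_\Omega #1 \dd x}
\newcommand{\scal}[2]{\left\langle #1 , #2 \right\rangle}


\begin{document}

\title{A short proof of the multiscale singular limit for compressible rotating fluids with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
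\maketitle

\begin{abstract}
Feireisl and Novotn\'y showed that weak solutions of the rotating compressible Navier-Stokes system in a slab, with ill-prepared data, converge to a planar Euler flow when the Rossby, Mach and Froude numbers and the viscosity vanish at different rates. We give a short proof of their theorem. The Rossby-acoustic waves are shown to decay by Plancherel's identity and dominated convergence. The limit is then identified from the energy inequality and two choices of test function in the weak formulation.
\end{abstract}

\section{Introduction}
\label{i}

Let $\vr=\vr(t,x)$ be the \emph{density} and $\vu=\vu(t,x)$ the \emph{velocity} of a viscous barotropic fluid observed in a rotating frame. In dimensionless form, they obey
\begin{equation}\label{i1}
\partial_t\vr+\Div(\vr\vu)=0,
\end{equation}
\begin{equation}\label{i2}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1\ep\vr\,\vc f\times\vu+\frac1{\ep^{2m}}\Grad p(\vr)
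=\ep^\alpha\Div\tS(\Grad\vu)+\frac1{\ep^{2n}}\vr\Grad G,
\end{equation}
\begin{equation}\label{i3}
\tS(\Grad\vu)=\mu\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta\,\Div\vu\,\mathbb I,\qquad\mu>0,\ \eta\ge0,
\end{equation}
with $\vc f=[0,0,1]$ and $G=-x_3$. The physical domain is $\Omega=R^2\times(0,1)$, with \emph{complete slip} on the walls:
\begin{equation}\label{i4}
\vu\cdot\vc n|_{\partial\Omega}=0,\qquad[\tS(\Grad\vu)\vc n]_{\rm tan}|_{\partial\Omega}=0.
\end{equation}
The Rossby, Mach, Froude and Reynolds numbers are $\ep$, $\ep^m$, $\ep^n$ and $\ep^{-\alpha}$. We prescribe \emph{ill-prepared} data around a static density $\tvr$,
\begin{equation}\label{i5}
\vr(0,\cdot)=\vr_{0,\ep}=\tvr+\ep^m\vr^{(1)}_{0,\ep},\qquad\vu(0,\cdot)=\vu_{0,\ep},
\end{equation}
and require $\vr\to\tvr$, $\vu\to0$ as $|x|\to\infty$.

Feireisl and Novotn\'y \cite[Theorem 3.1]{FN} proved that, for $m/2>n\ge1$ and $\alpha>0$, the limit $\ep\to0$ is a planar flow $\vv=[v_1,v_2,0](t,x_1,x_2)$ governed by the Euler system
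\begin{equation}\label{i6}
\partial_t\vv+\vv\cdot\Grad\vv+\Grad\Pi=0,\qquad\Div\vv=0.
\end{equation}
Our purpose is to prove this theorem by simpler means.

The proof in \cite{FN} builds on the single-scale analysis in \cite{FN2} and has three main parts. The first is a decay estimate for the Rossby-acoustic waves. It requires uniform multiplier bounds for the eigenvectors of the wave operator and, in the spirit of Guo, Peng, and Wang \cite{GPW}, Bessel functions and van der Corput's lemma. The second is the study of an auxiliary, $\ep$-dependent quasi-geostrophic equation, based on Oliver \cite{Oli}. The third is a term by term analysis of the relative entropy inequality of \cite{FJN}. We know of no other proof. Among related results, the limits obtained by Feireisl et al.\ \cite{FGGN}, \cite{FGN} and Del Santo et al.\ \cite{DFSW} are viscous, Chaudhuri \cite{Ch} treats the present scaling for perfect fluids with well-prepared data, and Fujii, Li, and Mu \cite{FLM} apply Strichartz estimates to strong solutions in the whole space.

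None of these three parts is needed below. We rely on the following observations.
\begin{itemize}
\item The theorem does not require a \emph{rate} of decay of the waves. Their space-time $L^4$ norm tends to zero as soon as the four-wave resonances form a null set (Lemma \ref{Ld}). This uses only the pointwise limit of the rescaled eigenvalues, and no regularity of the amplitudes.
\item In suitable variables the energy is the square of an $L^2$ norm. The distance from ``Euler flow plus waves'' is therefore determined by two scalar products. Both are computed from one identity that is \emph{linear} in the test function (Lemma \ref{Lb}). The Euler solution itself can be used there, so no intermediate nonlinear problem appears.
\end{itemize}

The ingredients have well-known sources. Computing an $L^4$ norm by applying Plancherel's identity to the square goes back to Fefferman \cite{Fef} and Zygmund \cite{Zyg}. Time averaging followed by dominated convergence is the proof of Wiener's theorem, which underlies the RAGE theorem used in \cite{FGN} to get local decay. Comparing a weak solution with an Euler flow plus linear waves through the energy inequality, and using the square root of the potential energy as an unknown, are ideas we take from Masmoudi \cite{Mas}. The final Gronwall argument is the usual weak-strong stability computation, see Lions \cite{Lio}. Geostrophically balanced test functions are common in the theory of rotating fluids, cf.\ \cite{FGGN}, \cite{DFSW}. The Fourier setting and the wave matrix are those of \cite{FN}.

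Section \ref{p} fixes the hypotheses, and the theorem is stated in Section \ref{m}. Section \ref{e} contains the uniform bounds and the linear identity, and Section \ref{d} the decay of the waves. They are combined in Section \ref{c}. Apart from textbook analysis, the only result we quote is the global solvability of the planar Euler system.

\section{Preliminaries, weak solutions, limit system}
\label{p}

We write $x=[x_h,x_3]$, and the subscript $h$ always refers to horizontal components. Functions of $x_h$ are also regarded as functions on $\Omega$. We denote by $\|\cdot\|$ the norm of $L^2(\Omega)$ and by $\scal{a}{b}$ the integral of $a\cdot b$ over $\Omega$. Constants $c$ are positive and independent of $\ep$, which is always taken small.

As in \cite{FN}, \cite{FN2}, the pressure $p\in C[0,\infty)\cap C^3(0,\infty)$ satisfies
\begin{equation}\label{p1}
p(0)=0,\quad p'>0\ \mbox{in }(0,\infty),\quad p'(1)=1,\quad
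\lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}=p_\infty\in(0,\infty),\quad\gamma>\frac32.
\end{equation}
Its potential $H(\vr)=\vr\int_1^\vr p(z)z^{-2}\dd z$ is continuous on $[0,\infty)$, with $H''(\vr)=p'(\vr)/\vr$ and $H''(1)=1$. We set
\[
H(\vr\,|\,\tilde\vr)=H(\vr)-H'(\tilde\vr)(\vr-\tilde\vr)-H(\tilde\vr)=\int_{\tilde\vr}^\vr(\vr-z)H''(z)\dd z\ge0.
\]

\subsection{Static solutions}

The density $\tvr=\tvr(x_3)$ is defined by $H'(\tvr)=H'(1)+\ep^{2(m-n)}G$. For $m>n$ and small $\ep$, this gives
\begin{equation}\label{p2}
\Grad p(\tvr)=\ep^{2(m-n)}\tvr\Grad G,\qquad\frac34\le\tvr\le1,\qquad|\tvr-1|\le c\ep^{2(m-n)}.
\end{equation}

\subsection{Finite energy weak solutions}

A \emph{finite energy weak solution} of (\ref{i1}--\ref{i5}) in $(0,T)\times\Omega$ is a pair $[\vr,\vu]$ with the following properties.
\begin{itemize}
\item {\bf Regularity.} We have $\vr\ge0$, $\vr-\tvr\in L^\infty(0,T;(L^2+L^\gamma)(\Omega))$, $\vu\in L^2(0,T;W^{1,2}(\Omega;R^3))$, and $u_3|_{\partial\Omega}=0$.
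\item {\bf Equations.} For all $q\in C^\infty_c([0,T)\times\overline\Omega)$ and $\vc U\in C^\infty_c([0,T)\times\overline\Omega;R^3)$ with $U_3|_{\partial\Omega}=0$,
\begin{equation}\label{p3}
\int_0^T\intO{(\vr\,\partial_tq+\vr\vu\cdot\Grad q)}\dd t=-\scal{\vr_{0,\ep}}{q(0)},
\end{equation}
\begin{multline}\label{p4}
\int_0^T\intO{\Big(\vr\vu\cdot\partial_t\vc U+\vr\vu\otimes\vu:\Grad\vc U-\frac1\ep\vr(\vc f\times\vu)\cdot\vc U+\frac1{\ep^{2m}}p(\vr)\Div\vc U\Big)}\dd t\\
=\int_0^T\intO{\Big(\ep^\alpha\tS(\Grad\vu):\Grad\vc U-\frac1{\ep^{2n}}\vr\Grad G\cdot\vc U\Big)}\dd t-\scal{\vr_{0,\ep}\vu_{0,\ep}}{\vc U(0)}.
\end{multline}
\item {\bf Energy.} For a.a.\ $\tau\in(0,T)$,
\begin{multline}\label{p5}
\intO{\Big[\frac12\vr|\vu|^2+\frac{H(\vr\,|\,\tvr)}{\ep^{2m}}\Big](\tau)}+\ep^\alpha\int_0^\tau\intO{\tS(\Grad\vu):\Grad\vu}\dd t\\
\le\intO{\Big[\frac12\vr_{0,\ep}|\vu_{0,\ep}|^2+\frac{H(\vr_{0,\ep}\,|\,\tvr)}{\ep^{2m}}\Big]}.
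\end{multline}
\end{itemize}

\subsection{Euler system}

For a solenoidal planar field $\vv_0\in W^{3,2}(R^2)$ and any $T>0$, system (\ref{i6}) has a unique solution with $\vv(0)=\vv_0$ in the class
\begin{equation}\label{p6}
\vv\in C([0,T];W^{3,2}(R^2))\cap C^1([0,T];W^{2,2}(R^2)),
\end{equation}
see Kato and Ponce \cite{KP}. It satisfies $\|\vv(t)\|=\|\vv_0\|$. Since $W^{2,2}(R^2)$ is an algebra, the pressure $\Pi=(-\Delta_h)^{-1}{\rm div}_h{\rm div}_h(\vv_h\otimes\vv_h)$ belongs to $C^1([0,T];W^{2,2}(R^2))$.

\section{Main result}
\label{m}

Let $\vc H_h$ be the Helmholtz projection onto solenoidal fields in $L^2(R^2;R^2)$.

\begin{Theorem}\label{Tm}
Assume (\ref{p1}), and let $\alpha>0$, $m>1$, $m>2n$. Suppose that the data (\ref{i5}) satisfy
\begin{equation}\label{m1}
\|\vr^{(1)}_{0,\ep}\|_{L^\infty(\Omega)}\le c,\qquad\vr^{(1)}_{0,\ep}\to\vr^{(1)}_0\ \mbox{in }L^2(\Omega),\qquad\vu_{0,\ep}\to\vu_0\ \mbox{in }L^2(\Omega;R^3),
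\end{equation}
and that
\begin{equation}\label{m2}
\vv_0=\Big[\vc H_h\int_0^1[\vu_0]_h\dd x_3,\ 0\Big]\in W^{3,2}(R^2).
\end{equation}
Let $[\vre,\vue]$ be finite energy weak solutions of (\ref{i1}--\ref{i5}) in $(0,T)\times\Omega$, and let $\vv$ solve (\ref{i6}) with $\vv(0)=\vv_0$.

Then
\begin{equation}\label{m3}
\operatorname*{ess\,sup}_{t\in(0,T)}\|\vre(t)-\tvr\|_{(L^2+L^\gamma)(\Omega)}\le c\ep^m,
\end{equation}
and, as $\ep\to0$,
\begin{equation}\label{m4}
\sqrt{\vre}\,\vue\to\vv\ \left\{\begin{array}{l}\mbox{weakly-(*) in }L^\infty(0,T;L^2(\Omega;R^3)),\\[4pt]
\mbox{strongly in }L^2((0,T)\times K;R^3)\mbox{ for any bounded open }K\subset\Omega.\end{array}\right.
\end{equation}
\end{Theorem}

This contains \cite[Theorem 3.1]{FN}. Indeed, the hypotheses $m/2>n\ge1$ and $\vu_0\in W^{k,2}(\Omega;R^3)$, $k\ge3$, made there imply our conditions on $m$ and (\ref{m2}), and (\ref{m4}) implies the strong $L^1_{\rm loc}$ convergence asserted there. The Sobolev regularity of $\vr^{(1)}_0$ assumed in \cite{FN} is not used.

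\section{Uniform bounds}
\label{e}

\subsection{Energy variables}

We describe the solution by two $R^4$-valued functions. The equations are naturally written for
\[
Y_\ep=[\sigma_\ep,\vre\vue],\qquad\sigma_\ep=\frac{\vre-\tvr}{\ep^m},
\]
whereas the energy is $\frac12\|X_\ep\|^2$, where
\[
X_\ep=[r_\ep,\vw],\qquad r_\ep={\rm sgn}(\vre-\tvr)\frac{\sqrt{2H(\vre\,|\,\tvr)}}{\ep^m},\qquad\vw=\sqrt{\vre}\,\vue.
\]
The symbols $X_\ep(0)$, $Y_\ep(0)$ stand for the same expressions formed with the data (\ref{i5}). By Taylor's formula,
\begin{equation}\label{e1}
r_\ep=\sqrt{H''(z)}\,\sigma_\ep\quad\mbox{for some $z$ between $\vre$ and $\tvr$, wherever }\vre>0.
\end{equation}
As $\vr_{0,\ep}$ and $\tvr$ tend to $1$ uniformly, (\ref{m1}) and (\ref{e1}) give
\begin{equation}\label{e2}
X_\ep(0),\ Y_\ep(0)\to X_0:=[\vr^{(1)}_0,\vu_0]\quad\mbox{in }L^2(\Omega;R^4).
\end{equation}
Thus (\ref{p5}) yields, for a.a.\ $\tau$,
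\begin{equation}\label{e3}
\|X_\ep(\tau)\|^2+2\ep^\alpha\int_0^\tau\intO{\tS(\Grad\vue):\Grad\vue}\dd t\le\|X_\ep(0)\|^2\to\|X_0\|^2.
\end{equation}

Next, we record that
\begin{equation}\label{e4}
H(\vr\,|\,\tvr)\ge\left\{\begin{array}{ll}c(\vr-\tvr)^2&\mbox{if }\vr\in[1/2,2],\\[2pt]c(1+\vr^\gamma)&\mbox{otherwise.}\end{array}\right.
\end{equation}
The first line holds because $H''\ge c$ on $[1/2,2]$. For the second, restrict the integral defining $H(\vr\,|\,\tvr)$ to $[1/2,3/4]$ if $\vr<1/2$. If $\vr>2$, restrict it to $[\vr/2,\vr]$, where $H''(z)\ge cz^{\gamma-2}$.

By (\ref{e3}) and (\ref{e4}), the function $\vre-\tvr$ is $O(\ep^m)$ in $L^2(\{\vre\le2\})$, uniformly in time. On the set $\{\vre>2\}$, it is $O(\ep^m)$ in $L^2$ if $\gamma\ge2$, and $O(\ep^{2m/\gamma})$ in $L^\gamma$ if $\gamma<2$. This proves (\ref{m3}).

\begin{Lemma}\label{La}
Let $P_\ep=\ep^{-2m}\big(p(\vre)-p'(\tvr)(\vre-\tvr)-p(\tvr)\big)$. Then, a.e.\ in $(0,T)\times\Omega$,
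\begin{equation}\label{e5}
|Y_\ep-X_\ep|\le c\ep^m\big(|X_\ep|+|X_\ep|^2\big),\qquad|P_\ep|\le c|X_\ep|^2.
\end{equation}
\end{Lemma}

\begin{proof}
Note that $|\vre\vue-\vw|=|\sqrt{\vre}-1||\vw|$, and that $|\tvr-1|\le c\ep^m$ since $m>2n$.

Suppose $\vre\in[1/2,2]$. Then $|\sigma_\ep|\le c|r_\ep|$ and $|P_\ep|\le c\sigma_\ep^2$. Both $\sqrt{\vre}$ and the factor $\sqrt{H''(z)}$ in (\ref{e1}) differ from $1$ by at most
\[
c\big(|\tvr-1|+|\vre-\tvr|\big)\le c\ep^m(1+|r_\ep|),
\]
and (\ref{e5}) follows.

Otherwise, (\ref{e4}) reads $1+\vre^\gamma\le c\ep^{2m}r_\ep^2$. This gives $|P_\ep|\le cr_\ep^2$, $|\sigma_\ep|\le c\ep^mr_\ep^2$, and $1+\sqrt{\vre}\le c\ep^m|r_\ep|$. The last bound implies $|r_\ep|\le c\ep^mr_\ep^2$ and $|\vre\vue-\vw|\le c\ep^m|r_\ep||\vw|$, so (\ref{e5}) holds again.
\end{proof}

\subsection{A linear identity}

The singular part of (\ref{i1}), (\ref{i2}) is the operator
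\[
\mathcal L_\ep[q,\vc U]=\Big[\frac1{\ep^m}\Div\vc U,\ \frac1{\ep^m}\Grad q+\frac1\ep\vc f\times\vc U\Big].
\]
We call $\Phi=[q,\vc U]$ \emph{admissible} if $\Phi\in C^1([0,T];W^{l,2}(\Omega;R^4))$ for all $l$ and $U_3|_{\partial\Omega}=0$. From now on, $o(1)$ denotes a function of $\tau$ that tends to zero in $L^1(0,T)$ as $\ep\to0$, all other parameters being fixed.

\begin{Lemma}\label{Lb}
Let $\Phi_\ep=[q_\ep,\vc U_\ep]$ be admissible, and put $F_\ep=\partial_t\Phi_\ep+\mathcal L_\ep\Phi_\ep$. Suppose that $\Phi_\ep$, $\Grad\vc U_\ep$ and $F_\ep$ are bounded in $L^\infty(0,T;(L^2\cap L^\infty)(\Omega))$ uniformly in $\ep$. Then
\begin{multline}\label{e6}
\scal{X_\ep(\tau)}{\Phi_\ep(\tau)}=\scal{X_0}{\Phi_\ep(0)}+\int_0^\tau\scal{X_\ep}{F_\ep}\dd t\\
+\int_0^\tau\intO{\big(\vw\otimes\vw:\Grad\vc U_\ep+P_\ep\Div\vc U_\ep\big)}\dd t+o(1).
\end{multline}
\end{Lemma}

\begin{proof}
By (\ref{p2}), the pair $[\tvr,0]$ satisfies (\ref{p3}), (\ref{p4}) with its own initial values. Subtract these identities from those for $[\vre,\vue]$, divide the first difference by $\ep^m$, and add the second. Since
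\[
\frac{p(\vre)-p(\tvr)}{\ep^{2m}}=\frac{\sigma_\ep}{\ep^m}+\frac{p'(\tvr)-1}{\ep^m}\sigma_\ep+P_\ep
\]
and $-(\vc f\times\vue)\cdot\vc U=\vue\cdot(\vc f\times\vc U)$, we obtain for a.a.\ $\tau$
\begin{align*}
\scal{Y_\ep(\tau)}{\Phi_\ep(\tau)}={}&\scal{Y_\ep(0)}{\Phi_\ep(0)}+\int_0^\tau\scal{Y_\ep}{F_\ep}\dd t\\
&+\int_0^\tau\intO{\big(\vw\otimes\vw:\Grad\vc U_\ep+P_\ep\Div\vc U_\ep\big)}\dd t\\
&+\int_0^\tau\intO{\sigma_\ep\Big(\frac{p'(\tvr)-1}{\ep^m}\Div\vc U_\ep+\ep^{m-2n}\Grad G\cdot\vc U_\ep\Big)}\dd t\\
&-\ep^\alpha\int_0^\tau\intO{\tS(\Grad\vue):\Grad\vc U_\ep}\dd t.
\end{align*}
Admissible test functions are allowed here by mollification in $t$ and cut-off in $t$ and $x_h$. Indeed, for fixed $\ep$, all the coefficients lie in $L^2(0,T;(L^1+L^2)(\Omega))$ by (\ref{e3}) and (\ref{e5}).

By (\ref{e3}) and (\ref{e5}) again, in the space $L^\infty(0,T;(L^1+L^2)(\Omega))$ the function $\sigma_\ep$ is bounded and $Y_\ep-X_\ep$ is $O(\ep^m)$. With (\ref{e2}), this allows us to replace $Y_\ep$ by $X_\ep$, and $Y_\ep(0)$ by $X_0$, in the first line. The third line is $O(\ep^{m-2n})$ by (\ref{p2}). The last line is $O(\ep^{\alpha/2})$ by (\ref{e3}) and the Cauchy-Schwarz inequality for the non-negative symmetric form $\tS(\mathbb A):\mathbb B$.
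\end{proof}

\section{Decay of oscillatory integrals}
\label{d}

We now study the Rossby-acoustic system $\partial_tW+\mathcal L_\ep W=0$ for $W=[s,\vc V]$, with $V_3|_{\partial\Omega}=0$. We put $\omega=\ep^{m-1}$, so that $\omega\to0$.

\subsection{Spectral analysis}

Extend $s$, $\vc V_h$ as even functions and $V_3$ as an odd function of $x_3$, with period $2$. We can then write
\[
W(x)=\sum_{k\in\pi Z}\int_{R^2}\widehat W(\xi,k)\,e^{\ii(\xi\cdot x_h+kx_3)}\dd\xi.
\]
The symbol of $\mathcal L_\ep$ is $\ii\ep^{-m}\mathcal A$, where $\mathcal A$ is the Hermitian matrix
\[
\mathcal A=\begin{bmatrix}0&\xi_1&\xi_2&k\\\xi_1&0&\ii\omega&0\\\xi_2&-\ii\omega&0&0\\k&0&0&0\end{bmatrix},\qquad
\det(\lambda-\mathcal A)=\lambda^4-(|\xi|^2+k^2+\omega^2)\lambda^2+\omega^2k^2.
\]
Its eigenvalues are $\pm\lambda_1$, $\pm\lambda_2$, with
\[
\lambda_1\pm\lambda_2=\sqrt{|\xi|^2+(|k|\pm\omega)^2},\qquad\lambda_1\lambda_2=\omega|k|.
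\]
Let $\xi\ne0$. Then $\lambda_1>\lambda_2\ge0$, and $\lambda_2=0$ exactly when $k=0$. The multiplicities do not depend on $\xi$, so the orthogonal eigenprojections are continuous in $\xi\neq0$. As $\ep\to0$,
\begin{equation}\label{d1}
\lambda_1\to\sqrt{|\xi|^2+k^2},\qquad\frac{\lambda_2}{\omega}\to\frac{|k|}{\sqrt{|\xi|^2+k^2}}.
\end{equation}
For $k=0$, the kernel of $\mathcal A$ is spanned by the orthogonal vectors
\begin{equation}\label{d2}
[0,0,0,1]\quad\mbox{and}\quad[\omega,-\ii\xi_2,\ii\xi_1,0].
\end{equation}

\subsection{Frequency cut-off}

For $0<\delta<1$, let $J_\delta$ be the Fourier multiplier by the indicator function of $\{\delta\le|\xi|\le1/\delta,\ |k|\le1/\delta\}$. As $\delta\to0$, it tends strongly to the identity in $L^2(\Omega)$. On functions of $x_h$ alone, it does so in every $W^{l,2}(R^2)$.

Split the initial data as $X_0=[0,\vv_0]+W_0$, and define $W_{\ep,\delta}=[s_{\ep,\delta},\vc V_{\ep,\delta}]$ by
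\begin{equation}\label{d3}
\widehat W_{\ep,\delta}(t)=\exp\big(-\ii t\ep^{-m}\mathcal A\big)\widehat{J_\delta W_0}.
\end{equation}
This is the solution of the wave system with data $J_\delta W_0$. The system preserves real-valuedness and the above parities, so $W_{\ep,\delta}$ is admissible. The matrix in (\ref{d3}) is unitary; whence
\begin{equation}\label{d4}
\|W_{\ep,\delta}(t)\|=\|J_\delta W_0\|,\qquad\|W_{\ep,\delta}(t)\|_{W^{l,2}(\Omega)}\le c(l,\delta)\quad\mbox{for all }t,\ l.
\end{equation}

\subsection{Decay estimates}

\begin{Lemma}\label{Ld}
Let $\theta$ be a real analytic function on $R^2\setminus\{0\}$ such that, for every $\zeta\in R^2$, the function $\xi\mapsto\theta(\xi)+\theta(\zeta-\xi)$ is not constant. Let $\theta_\ep$ be real measurable functions with $\theta_\ep/N_\ep\to\theta$ pointwise in $R^2\setminus\{0\}$, where $N_\ep\to\infty$. Let $a_\ep$ be measurable, with $|a_\ep|\le a\in(L^1\cap L^2)(R^2)$. Then
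\[
Z_\ep(t,x_h)=\int_{R^2}e^{\ii(\xi\cdot x_h-t\theta_\ep(\xi))}a_\ep(\xi)\dd\xi\ \to\ 0\quad\mbox{in }L^4((0,T)\times R^2).
\]
\end{Lemma}

\begin{proof}
Put $b=e^{-\ii t\theta_\ep}a_\ep$. Plancherel's identity applied to $Z_\ep^2$ gives
\[
\int_{R^2}|Z_\ep|^4\dd x_h=(2\pi)^2\int_{R^2}|b*b|^2\dd\zeta
=(2\pi)^2\int_{R^6}b(\xi)\,b(\zeta-\xi)\,\overline{b(\xi')\,b(\zeta-\xi')}\dd\xi\dd\xi'\dd\zeta.
\]
The last integrand depends on time only through the factor $e^{-\ii tD_\ep}$, where
\[
D_\ep=\theta_\ep(\xi)+\theta_\ep(\zeta-\xi)-\theta_\ep(\xi')-\theta_\ep(\zeta-\xi').
\]
Integrating in $t$, we get
\[
\int_0^T\!\!\int_{R^2}|Z_\ep|^4\dd x_h\dd t\le(2\pi)^2\int_{R^6}a(\xi)a(\zeta-\xi)a(\xi')a(\zeta-\xi')\min\Big\{T,\frac2{|D_\ep|}\Big\}\dd\xi\dd\xi'\dd\zeta.
\]
The product of the four factors $a$ has integral $\|a*a\|_{L^2}^2\le\|a\|_{L^1}^2\|a\|_{L^2}^2$. By dominated convergence, it suffices to show that $|D_\ep|\to\infty$ a.e.

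Now $D_\ep/N_\ep$ converges a.e.\ to the same expression $D$ formed with $\theta$. For fixed $\zeta$ and $\xi'\notin\{0,\zeta\}$, the function $\xi\mapsto D$ is real analytic and non-constant on the connected set $R^2\setminus\{0,\zeta\}$. Its zero set is therefore null. By Fubini's theorem, $D\ne0$ a.e.\ in $R^6$.
\end{proof}

\begin{Proposition}\label{Pd}
For fixed $\delta$, we have $W_{\ep,\delta}\to0$ in $L^4(0,T;W^{2,4}(\Omega;R^4))$ as $\ep\to0$, and hence also in $L^4(0,T;W^{1,\infty}(\Omega;R^4))$.
\end{Proposition}

\begin{proof}
Decompose (\ref{d3}) along the eigenspaces of $\mathcal A$. Only finitely many $k$ occur.

Consider first the zero eigenvalue, for which $k=0$. The last component of $\widehat W_0(\xi,0)$ vanishes by oddness. Its horizontal velocity component is parallel to $\xi$, because (\ref{m2}) removes the solenoidal part of the vertical mean of $[\vu_0]_h$. By (\ref{d2}), the projection of $\widehat{J_\delta W_0}(\xi,0)$ onto the kernel thus has modulus at most $(\omega/\delta)|\widehat{J_\delta W_0}(\xi,0)|$. This part of $W_{\ep,\delta}$ is independent of $t$, and it tends to zero in $W^{3,2}(\Omega)\subset W^{2,4}(\Omega)$.

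Each component of the remaining part, and of its spatial derivatives up to order two, is a finite sum of terms $e^{\ii kx_3}Z_\ep(t,x_h)$ with $\theta_\ep=\pm\ep^{-m}\lambda_j\neq0$. Orthogonal projections have norm at most one, so the amplitudes are dominated by $a=c(\delta)|\widehat{J_\delta W_0}(\cdot,k)|$. This is an $L^2$ function with bounded support. By (\ref{d1}), we may take
\[
\begin{array}{lll}
N_\ep=\ep^{-m},&\theta=\pm(|\xi|^2+k^2)^{1/2}&\mbox{for }j=1,\\[3pt]
N_\ep=\ep^{-1},&\theta=\pm|k|(|\xi|^2+k^2)^{-1/2}&\mbox{for }j=2,\ k\ne0.
\end{array}
\]
In the first case $\theta(\xi)+\theta(\zeta-\xi)$ is unbounded in $\xi$. In the second it never vanishes but tends to zero at infinity. In neither case is it constant, so Lemma \ref{Ld} applies.
\end{proof}

\section{Convergence}
\label{c}

It remains to prove (\ref{m4}). We apply Lemma \ref{Lb} once to the waves and once to the Euler flow, and insert the results in the energy inequality.

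\subsection{The oscillatory component}

Take $\Phi_\ep=W_{\ep,\delta}$. Then $F_\ep=0$, and the bounds required in Lemma \ref{Lb} follow from (\ref{d4}). By (\ref{e3}) and (\ref{e5}), the last integral in (\ref{e6}) is bounded by $c\int_0^T\|\Grad\vc V_{\ep,\delta}\|_{L^\infty(\Omega)}\dd t$, which tends to zero by Proposition \ref{Pd}. Hence
\begin{equation}\label{c1}
\scal{X_\ep(\tau)}{W_{\ep,\delta}(\tau)}=\scal{X_0}{J_\delta W_0}+o(1).
\end{equation}
We also have
\begin{equation}\label{c2}
\scal{\vc V_{\ep,\delta}(\tau)}{\vv(\tau)}=o(1).
\end{equation}
Indeed, the contribution of the region $|x_h|<M$ is $o(1)$ by Proposition \ref{Pd}. That of its complement is small for large $M$, uniformly in $\ep$ and $\tau$, by (\ref{d4}) and (\ref{p6}).

\subsection{The non-oscillatory component}

Let $B=\Pi-\frac12|\vv|^2\in C^1([0,T];W^{2,2}(R^2))$, so that (\ref{i6}) becomes
\begin{equation}\label{c3}
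\partial_t\vv+\Grad B=-\vv\cdot\Grad\vv-\tfrac12\Grad|\vv|^2.
\end{equation}
The field $J_\delta\vv$ has the stream function $\psi_\delta=\Delta_h^{-1}{\rm curl}_hJ_\delta\vv_h$, which belongs to $C^1([0,T];W^{l,2}(R^2))$ for all $l$ and satisfies $\vc f\times J_\delta\vv=-\Grad\psi_\delta$. Take
\[
\Phi_\ep=\big[\ep^{m-1}\psi_\delta+\ep^mJ_\delta B,\ J_\delta\vv\big].
\]
The terms of order $1/\ep$ in $\mathcal L_\ep\Phi_\ep$ cancel, and
\[
F_\ep=\big[\ep^{m-1}\partial_t\psi_\delta+\ep^m\partial_tJ_\delta B,\ J_\delta(\partial_t\vv+\Grad B)\big].
\]
Since $m>1$ and $\Div J_\delta\vv=0$, Lemma \ref{Lb} gives
\begin{multline*}
\scal{\vw(\tau)}{J_\delta\vv(\tau)}=\scal{\vu_0}{J_\delta\vv_0}\\
+\int_0^\tau\intO{\big(\vw\cdot J_\delta(\partial_t\vv+\Grad B)+\vw\otimes\vw:\Grad J_\delta\vv\big)}\dd t+o(1).
\end{multline*}

As $\delta\to0$, we have $J_\delta\vv\to\vv$ in $C([0,T];W^{3,2}(R^2))$, hence in $C([0,T];W^{1,\infty}(R^2))$, and $J_\delta(\partial_t\vv+\Grad B)\to\partial_t\vv+\Grad B$ in $C([0,T];L^2(R^2))$. By (\ref{e3}), deleting $J_\delta$ from the last identity causes an error that vanishes as $\delta\to0$, uniformly in $\ep$ and $\tau$. The identity therefore holds without $J_\delta$.

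By (\ref{c3}), its integrand is then
\[
(\vw-\vv)\otimes(\vw-\vv):\Grad\vv-\tfrac12\vv\cdot\Grad|\vv|^2,
\]
and the second term has zero integral over $\Omega$. Finally, $\scal{\vu_0}{\vv_0}=\|\vv_0\|^2$ by (\ref{m2}). We arrive at
\begin{equation}\label{c4}
\scal{\vw(\tau)}{\vv(\tau)}=\|\vv_0\|^2+\int_0^\tau\intO{(\vw-\vv)\otimes(\vw-\vv):\Grad\vv}\dd t+o(1).
\end{equation}

\subsection{Energy inequality}

Set $E_{\ep,\delta}=\|X_\ep-[0,\vv]-W_{\ep,\delta}\|^2$. Expanding the square,
\[
E_{\ep,\delta}=\|X_\ep\|^2+\|\vv\|^2+\|W_{\ep,\delta}\|^2-2\scal{X_\ep}{W_{\ep,\delta}}-2\scal{\vw}{\vv}+2\scal{\vc V_{\ep,\delta}}{\vv}.
\]
The six terms are given, in this order, by (\ref{e3}), the equality $\|\vv\|=\|\vv_0\|$, (\ref{d4}), (\ref{c1}), (\ref{c4}) and (\ref{c2}). Thus
\[
E_{\ep,\delta}(\tau)\le d(\delta)+2\int_0^\tau\intO{|\Grad\vv||\vw-\vv|^2}\dd t+o(1),
\]
where
\[
d(\delta)=\Big|\,\|X_0-J_\delta W_0\|^2-\|\vv_0\|^2\Big|\to0\quad\mbox{as }\delta\to0,
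\]
because $X_0-W_0=[0,\vv_0]$. Moreover,
\[
\intO{|\Grad\vv||\vw-\vv|^2}\le2\|\Grad\vv\|_{L^\infty(\Omega)}E_{\ep,\delta}+2\|\Grad\vv\|\,\|\vc V_{\ep,\delta}\|^2_{L^4(\Omega)},
\]
and the last term is $o(1)$ by Proposition \ref{Pd}. Consequently,
\[
E_{\ep,\delta}(\tau)\le d(\delta)+C\int_0^\tau E_{\ep,\delta}\dd t+o(1),\qquad C=4\|\Grad\vv\|_{L^\infty((0,T)\times\Omega)}.
\]
Gronwall's lemma, applied to $\tau\mapsto\int_0^\tau E_{\ep,\delta}\dd t$, yields
\[
\limsup_{\ep\to0}\int_0^TE_{\ep,\delta}\dd t\le Te^{CT}d(\delta).
\]

Let $K\subset\Omega$ be bounded and open. Proposition \ref{Pd} implies that $\vc V_{\ep,\delta}\to0$ in $L^2((0,T)\times K)$; whence
\[
\limsup_{\ep\to0}\|\vw-\vv\|^2_{L^2((0,T)\times K)}\le Te^{CT}d(\delta).
\]
Neither the left-hand side nor $C$ depends on $\delta$. Letting $\delta\to0$, we obtain the strong convergence in (\ref{m4}). The weak-(*) convergence follows, since $\vw$ is bounded in $L^\infty(0,T;L^2(\Omega;R^3))$ by (\ref{e3}). Theorem \ref{Tm} is proved. \qed

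\begin{thebibliography}{99}

\bibitem{Ch} N.~Chaudhuri. Multiple scales and singular limits of perfect fluids. arXiv:1909.08529, 2019.

\bibitem{DFSW} D.~Del Santo, F.~Fanelli, G.~Sbaiz, and A.~Wr\'oblewska-Kami\'nska. A multi-scale problem for viscous heat-conducting fluids in fast rotation. arXiv:2005.04279, 2020.

\bibitem{Fef} C.~Fefferman. Inequalities for strongly singular convolution operators. \emph{Acta Math.}, 124:9--36, 1970.

\bibitem{FGGN} E.~Feireisl, I.~Gallagher, D.~G\'erard-Varet, and A.~Novotn\'y. Multi-scale analysis of compressible viscous and rotating fluids. \emph{Comm. Math. Phys.}, 314:641--670, 2012.

\bibitem{FGN} E.~Feireisl, I.~Gallagher, and A.~Novotn\'y. A singular limit for compressible rotating fluids. \emph{SIAM J. Math. Anal.}, 44:192--205, 2012.

\bibitem{FJN} E.~Feireisl, B.~J.~Jin, and A.~Novotn\'y. Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier-Stokes system. \emph{J. Math. Fluid Mech.}, 14:717--730, 2012.

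\bibitem{FN} E.~Feireisl and A.~Novotn\'y. Multiple scales and singular limits for compressible rotating fluids with general initial data. \emph{Comm. Partial Differential Equations}, 39:1104--1127, 2014. Cited from arXiv:1303.3998.

\bibitem{FN2} E.~Feireisl and A.~Novotn\'y. Scale interactions in compressible rotating fluids. arXiv:1302.0176, 2013.

\bibitem{FLM} M.~Fujii, Y.~Li, and P.~Mu. Incompressible and fast rotation limits for 3D compressible rotating Euler system with general initial data. arXiv:2504.17290, 2025.

\bibitem{GPW} Z.~Guo, L.~Peng, and B.~Wang. Decay estimates for a class of wave equations. \emph{J. Funct. Anal.}, 254:1642--1660, 2008.

\bibitem{KP} T.~Kato and G.~Ponce. Well-posedness of the Euler and Navier-Stokes equations in the Lebesgue spaces $L^p_s(R^2)$. \emph{Rev. Mat. Iberoamericana}, 2:73--88, 1986.

\bibitem{Lio} P.-L.~Lions. \emph{Mathematical topics in fluid mechanics, Vol.~1: Incompressible models}. Oxford University Press, 1996.

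\bibitem{Mas} N.~Masmoudi. Incompressible, inviscid limit of the compressible Navier-Stokes system. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 18:199--224, 2001.

\bibitem{Oli} M.~Oliver. Classical solutions for a generalized Euler equation in two dimensions. \emph{J. Math. Anal. Appl.}, 215:471--484, 1997.

\bibitem{Zyg} A.~Zygmund. On Fourier coefficients and transforms of functions of two variables. \emph{Studia Math.}, 50:189--201, 1974.

\end{thebibliography}

\end{document}
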